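\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,enumerate}
\usepackage[ruled]{algorithm2e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\def\F{{\mathbb F}}\def\K{{\mathbb K}}\def\Q{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\ba{{\mathbf a}}\def\bb{{\mathbf b}}\def\bc{{\mathbf c}}
\def\bff{{\mathbf f}}\def\bg{{\mathbf g}}\def\bh{{\mathbf h}}\def\bk{{\mathbf k}}
\def\bp{{\mathbf p}}\def\bq{{\mathbf q}}\def\bv{{\mathbf v}}\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\bG{{\mathbf G}}\def\bH{{\mathbf H}}\def\bQ{{\mathbf Q}}
\def\poly{\textsf{poly}}
\DeclareMathOperator{\adj}{adj}
\newcommand{\veps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Decomposing Generic Polynomial Maps of Any Degree and Depth}
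\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial map $\bff$ is \emph{decomposed} by writing it as $\bg\circ\bh$, with $\bg$ and $\bh$ of lower degree. Heuristics for generic instances of this problem go back to 1999, but they have been proved correct only for homogeneous maps with $\bh$ quadratic and $\bg$ quadratic or cubic. We solve the generic problem for maps from $\F^n$ to $\F^n$, $n\ge3$, in all degrees and for any number of layers. A generic composition $\bh_L\circ\cdots\circ\bh_1$ determines its layers up to affine changes of coordinates, and a randomized algorithm finds them from black-box access. The running time is polynomial in the size of a layer and in the degree of the composition. In particular, $O(\log n)$ quadratic layers are recovered in time $\poly(n)$. The field may be $\Q$ or any large finite field whose characteristic exceeds the degrees of the layers.

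We also treat outer maps with few outputs. For constant degrees $r=\deg\bg$ and $s=\deg\bh$ and any $\gamma>0$, a generic composition is decomposed in polynomial time from $n^{1-(r-1)/s+\gamma}$ of its outputs. One output is enough when $r\ge s+2$.
\end{abstract}

\section{Introduction}

We study the \emph{Functional Decomposition Problem} (FDP) for multivariate polynomials. The input is a tuple of polynomials $\bff=(f_1,\ldots,f_u)$ in variables $\bx=(x_1,\ldots,x_n)$, and the task is to find maps $\bg$ and $\bh=(h_1,\ldots,h_n)$ of lower degree with $\bff=\bg\circ\bh$. Tuples are written in boldface, and the degree of a tuple is the largest degree of an entry.

For one variable, FDP has polynomial time algorithms \cite{KL89,Zip91}. The general multivariate problem is NP-hard \cite{Dic93}, and this led Patarin and Goubin \cite{PG97} to propose the 2R cryptosystems, whose public key is a composition of two quadratic maps. Attention then turned to \emph{generic} instances, where the coefficients of $\bg$ and $\bh$ are random. Ye, Lam and Dai \cite{YLD99} gave a heuristic for two quadratic maps. Faug\`ere and Perret \cite{FP06,FP09a,FP09b} extended it to higher degrees and to $u<n$.

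Proofs have been harder to find. Faug\`ere, von zur Gathen and Perret \cite{FGP10} proved that the algorithm of \cite{FP09b} succeeds on generic homogeneous instances when $\deg\bh=2$ and $\deg\bg\in\{2,3\}$, and they raised the issue of uniqueness of generic decompositions. Zhao, Feng and Gao \cite{ZFG10} gave a proof for two homogeneous quadratic maps with $u=n\ge5$. For inhomogeneous quadratic maps their result depends on a conjecture. To our knowledge, no efficient algorithm had been proved correct in any other degree. Moreover, all of these algorithms read the list of coefficients of $\bff$, which has length $u\binom{n+d}{d}$ in degree $d$.

We give an algorithm that works in all degrees and for any number of layers. It only evaluates $\bff$, and its running time is polynomial in $d$. The algorithm is different from the earlier ones: it reads the layers off the points at which $\bff$ fails to be locally invertible.

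\subsection{Layers and nondegeneracy}

Let $J_\bh$ be the Jacobian matrix of $\bh$, whose rows are the gradients $\nabla h_j$. Let $\ov\bh$ be the homogeneous part of $\bh$ of top degree.

\begin{define}[Full maps]
A map $\bh:\F^n\to\F^n$ of degree $s$ is \emph{full} if $\det J_{\ov\bh}\ne0$. Equivalently, $\det J_\bh$ has the largest possible degree, $n(s-1)$.
\end{define}

Given \emph{layers} $\bh_1,\ldots,\bh_L:\F^n\to\F^n$ of degrees $s_1,\ldots,s_L\ge2$, we write
\[
\bH_i=\bh_i\circ\cdots\circ\bh_1,\qquad d_i=s_1\cdots s_i,\qquad \Delta_i=(\det J_{\bh_i})\circ\bH_{i-1},
\]
where $\bH_0$ is the identity and $d_0=1$. The \emph{total degree} is $d=d_L$.

\begin{define}[Nondegenerate layers]
The sequence $\bh_1,\ldots,\bh_L$ is \emph{nondegenerate} if every $\bh_i$ is full and every $\Delta_i$ is irreducible over $\F$.
\end{define}

An affine map and its inverse can be inserted between two layers without changing the composition. We therefore call $\bk_1,\ldots,\bk_L$ \emph{equivalent} to $\bh_1,\ldots,\bh_L$ if $\bk_i=A_i\circ\bh_i\circ A_{i-1}^{-1}$ for invertible affine maps $A_i$, with $A_0$ and $A_L$ the identity.

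Throughout, $s$ bounds the degrees of the layers that we want to find, and $N=\binom{n+s}{s}$. Thus a layer has at most $nN$ coefficients. The field $\F$ is $\Q$ or a finite field of characteristic greater than $s$. Random choices are made from a set $T\subseteq\F$ whose size is polynomial in the running time and in the inverse of the error probability $\veps$. A finite $\F$ is assumed large enough to contain $T$. A query, a field operation and a factorization of a univariate polynomial of polynomial degree each count as one step.

\subsection{Formal statement of our results}

\begin{thm}[Main theorem]\label{thm:main}
Let $\bff=\bh_L\circ\cdots\circ\bh_1$, where the layers are nondegenerate, have degree at most $s$, and have total degree $d$.
\begin{enumerate}
\item There is a randomized algorithm that, given $d$ and black-box access to $\bff$, outputs an equivalent sequence of layers with probability at least $1-\veps$. It runs in time $\poly(N,d,\log(1/\veps))$ and is not told $L$ or $s_1,\ldots,s_L$.
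\item Suppose that $\bff=\bk_{L'}\circ\cdots\circ\bk_1$, where the maps $\bk_i:\F^n\to\F^n$ have degrees at least $2$ whose product is $d$. Then $L'\le L$, and if $L'=L$ then the two sequences are equivalent.
\end{enumerate}
\end{thm}

Almost all sequences satisfy the hypothesis, and this depends only on their top-degree parts.

\begin{thm}[Generic layers]\label{thm:generic}
For $n\ge3$ and any $s_1,\ldots,s_L\in\{2,\ldots,s\}$ there is a nonzero polynomial $\Psi$ in the coefficients of $\ov\bh_1,\ldots,\ov\bh_L$, of degree at most $12(nd)^7$, such that $\bh_1,\ldots,\bh_L$ is nondegenerate whenever $\Psi\ne0$.
\end{thm}

So if the top-degree coefficients are drawn from $T$, or are arbitrary values perturbed by random elements of $T$, the layers are nondegenerate with probability at least $1-12(nd)^7/|T|$. The other coefficients are arbitrary. This covers the homogeneous instances of \cite{FGP10} with $n$ inputs and outputs, and it covers the inhomogeneous instances of \cite{ZFG10} without their conjecture. Corollary~\ref{cor:rect} allows more than $n$ inputs and more than $n$ outputs.

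The method also gives a worst-case guarantee. Call a full map $\bh$ a \emph{separated right factor} of $\bff$ if $\bff=\bg\circ\bh$ and $\det J_\bh$ is coprime to $(\det J_\bg)\circ\bh$. If $\det J_\bff$ is squarefree, then every full right factor is separated.

\begin{thm}[Arbitrary outer maps]\label{thm:list}
Let $\bff:\F^n\to\F^n$ have degree at most $d$, and suppose that $\det J_\bff$ is nonzero and has $k$ distinct irreducible factors. Given $d$, $s\ge2$, $t$ and black-box access to $\bff$, one can compute in time $\sum_{j\le t}\binom kj\cdot\poly(N,d,\log(1/\veps))$ a list of decompositions $\bff=\bg\circ\bh$, with $\bh$ explicit and $\bg$ a black box. With probability at least $1-\veps$ all entries are correct, and the list contains, up to equivalence, every separated right factor of degree $s$ whose Jacobian determinant has at most $t$ distinct irreducible factors.

Moreover, let $n\ge3$, let $\bg$ be any map of degree at most $d/s$ with $\det J_\bg\neq0$, and draw all coefficients of $\bh$ from $T$. With probability at least $1-13(nd)^7/|T|$, the map $\bh$ is such a factor of $\bg\circ\bh$ with $t=1$.
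\end{thm}

With fewer than $n$ outputs there is no Jacobian determinant to work with. A second algorithm handles this case for constant degrees.

\begin{thm}[Few outputs]\label{thm:few}
Fix $r,s\ge2$ and $\gamma>0$, and let $\F$ have characteristic zero or greater than $\max(r,s)$. Let $n$ be sufficiently large and let $u\ge n^{1-(r-1)/s+\gamma}$. Consider maps $\bh:\F^n\to\F^n$ of degree $s$ and $\bg:\F^n\to\F^u$ of degree $r$. There is a nonzero polynomial $\Psi$ of degree $n^{O(rs)}$ in the coefficients of $\ov\bg$ and $\ov\bh$ such that, whenever $\Psi\ne0$, a deterministic algorithm recovers $(\bg,\bh)$ up to equivalence from the coefficients of $\bg\circ\bh$ in time $\poly(u,n^{rs})$.
\end{thm}

For two quadratic maps $n^{1/2+\gamma}$ outputs suffice. For comparison, the heuristic of \cite{FP06} takes time $O(n^{12})$ when $u\ge n/2$, and its cost grows with the ratio $n/u$. For $r\ge s+2$, Theorem~\ref{thm:few} decomposes a single polynomial.

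\subsection{Overview of the algorithm}

Consider first $\bff=\bg\circ\bh$. By the chain rule,
\[
\det J_\bff=\big((\det J_\bg)\circ\bh\big)\cdot\det J_\bh .
\]
Generically both factors are irreducible, so factoring gives black-box access to $\Delta=\det J_\bh$. At a general zero of $\Delta$ the matrices $J_\bff$ and $J_\bh$ have the same kernel. Every component of $\bh$ has derivative zero along this kernel, so it satisfies
\begin{equation}\label{eq:intro}
\Delta\ \text{ divides }\ \nabla p\cdot\adj J_\bff ,
\end{equation}
where $\adj$ is the adjugate matrix. This condition is \emph{linear} in the unknown polynomial $p$ and does not involve $\bg$. The main point is that it has no unwanted solutions of degree at most $s$. Indeed, \eqref{eq:intro} forces $\nabla p\cdot J_\bh^{-1}$ to be a vector of polynomials, and a degree count shows that they are constants. Hence $p$ is an affine combination of $h_1,\ldots,h_n$.

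With $L$ layers, $\det J_\bff$ has $L$ irreducible factors, and their degrees tell us which belongs to which layer. The condition for layer $i$ is nonlinear in the first $i$ layers together. It becomes linear once we substitute any solution for the first $i-1$ layers, and it does not matter which solution we take. So the algorithm consists of one factorization and $L$ linear systems.

For Theorem~\ref{thm:few} we differentiate $r-1$ times with respect to most of the variables and then set those variables to zero. The results lie in the ideal generated by the restriction of $\ov\bh$, and we show that they fill a graded piece of it. From this piece we extract $\ov\bh$. The lower-degree parts of $\bh$ then follow from linear systems, one degree at a time.

\subsection{Related work}

The case in which one factor is univariate has polynomial time algorithms; see \cite{GGR03}. The algorithms of \cite{YLD99,FP06,FP09a,FP09b} compute a quotient of an ideal generated by derivatives of $\bff$, and Guo, Zheng, Wang and Zhao \cite{GZWZ26} recently replaced the Gr\"obner basis step by linear algebra. Theorem~\ref{thm:few} also uses such a quotient. It combines it with restricted partial derivatives, which Garg, Kayal and Saha \cite{GKS20} used to learn sums of powers of low degree polynomials. We do not prove that the earlier algorithms themselves are correct in all degrees.

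Factoring a determinant of derivatives is a known way to undo a hidden \emph{linear} map. Kayal \cite{Kay11} factors the Hessian, and Huang \cite{Hua23} factors the Jacobian determinant of a semi-local system. In our setting the hidden maps are nonlinear, and the factors serve to set up linear equations for them. The divisibility argument in Lemma~\ref{lem:linear} is similar to the one in Solomon's theorem on invariant differential forms \cite{Sol63}. Dvir, Oliveira and Shpilka \cite{DOS14} test shift equivalence by matching homogeneous parts from the top down, with each linear system built from a solution of the previous ones. We use that technique in Section~\ref{sec:few}.

In complex dynamics, Zhang \cite{Zha26} used monodromy to classify the decompositions of the iterates of a general endomorphism of $\PP^k$. Over $\mathbb C$, Lemma~\ref{lem:irr} below is a theorem of Olechnowicz and Weinreich (see \cite[Section 2]{Zha26}). We include a proof because we also need positive characteristic.

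Deep networks with monomial activations form a special family of compositions. Their identifiability is studied in \cite{UBDC25}. Tang, Chen, Ding and Fang \cite{TCDF26} learn such networks, with one output and nonnegative higher-layer weights, using $n^{L^2+O(L)}$ queries. Their model and ours are incomparable.

\subsection{Organization}

Section~\ref{sec:prelim} collects the black-box tools. Section~\ref{sec:jac} derives the linear equations for a layer and proves uniqueness. Section~\ref{sec:generic} proves Theorem~\ref{thm:generic}. Section~\ref{sec:alg} gives the main algorithm and proves Theorem~\ref{thm:list}. Section~\ref{sec:few} proves Theorem~\ref{thm:few}.

\section{Preliminaries}\label{sec:prelim}

We write $V(\bh)$ for the $\F$-span of $1,h_1,\ldots,h_n$. Polynomials with a nonzero Jacobian determinant are algebraically independent, in any characteristic. Applying this to $\ov\bh$ gives the following.

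\begin{obs}\label{obs:full}
Let $\bh$ be full of degree $s$. For every nonzero polynomial $p$, the top part of $p\circ\bh$ is $\ov p\circ\ov\bh\ne0$, so $\deg(p\circ\bh)=s\deg p$. Hence a composition of full maps is full, and degrees multiply. Also $\dim V(\bh)=n+1$, and $V(\bk)=V(\bh)$ exactly when $\bk=A\circ\bh$ for an invertible affine map $A$.
\end{obs}

We use the Schwartz--Zippel lemma \cite{Sch80,Zip79} freely: a nonzero polynomial of degree $e$ vanishes at a random point with coordinates in $T$ with probability at most $e/|T|$.

\subsection{Factoring and divisibility in the black-box setting}

Interpolation along lines turns a black box for $\bff$ into black boxes for $J_\bff$, and hence for $\det J_\bff$ and $\adj J_\bff$.

\begin{thm}[Kaltofen and Trager \cite{KT90}; see also \cite{Kal95}]\label{thm:kt}
Given a black box for a nonzero $n$-variate polynomial of degree at most $e$, one can compute in time $\poly(n,e,\log(1/\veps))$, with error probability at most $\veps$, black boxes for its irreducible factors over $\F$, together with their degrees and multiplicities.
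\end{thm}

Linear dependencies among black-box polynomials can be found by random evaluation \cite{Kay11,DOS14}. We need a version modulo a black-box polynomial.

\begin{lem}\label{lem:div}
Suppose we have black boxes for a nonzero polynomial $\Delta$ and for tuples $\bQ_1,\ldots,\bQ_M\in\F[\bx]^n$, all of degree at most $e$. A basis of
\[
U=\Big\{\lambda\in\F^M:\ \Delta\text{ divides every entry of }\textstyle\sum_j\lambda_j\bQ_j\Big\}
\]
can be computed in time $\poly(n,e,M)$ with error probability at most $3Me^2/|T|$.
\end{lem}

\begin{proof}
Choose $M$ lines $\ba+t\bb$ with $\ba,\bb\in T^n$ random, and interpolate all the polynomials on each line. On each line where $\Delta$ is nonzero, impose the divisibility of the restrictions. These conditions are linear in $\lambda$ and hold on $U$.

Suppose that $\Delta\nmid Q$, where $\deg Q\le e$. Write $\Delta=C\Delta'$ and $Q=CQ'$ with $\Delta',Q'$ coprime, so that $\Delta'$ is not constant. The substitution $\ba\mapsto\ba+t\bb$ is an automorphism of $\F[\ba,\bb,t]$, so $\Delta'(\ba+t\bb)$ and $Q'(\ba+t\bb)$ are coprime. Their resultant in $t$ is therefore a nonzero polynomial in $(\ba,\bb)$, of degree at most $2e^2$. If neither this resultant nor $\ov\Delta(\bb)$ vanishes, then the restriction of $\Delta$ is nonzero and does not divide that of $Q$. This fails with probability at most $3e^2/|T|$.

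So while the solution space is larger than $U$, a new line lowers its dimension except with probability $3e^2/|T|$. At most $M$ such steps are needed.
\end{proof}

\subsection{Recovering the outer map}

Inverting $\bh$ at a point is hard, but inverting it as a power series is easy. This standard device was used for a similar purpose by Bl\"aser and Jindal \cite{BJ19}.

\begin{lem}\label{lem:lift}
Let $\bh:\F^n\to\F^n$ be a black-box map of degree at most $e$, let $J_\bh(\ba)$ be invertible, and let $\by(t)\in\F[t]^n$ satisfy $\by(0)=\bh(\ba)$. There is a unique $\bx(t)\in\F[[t]]^n$ with $\bx(0)=\ba$ and $\bh(\bx(t))=\by(t)$. It can be computed modulo $t^{r+1}$ in time $\poly(n,e,r)$.
\end{lem}

\begin{proof}
Write $\bx(t)=\ba+\sum_{j\ge1}\bc_jt^j$. The coefficient of $t^j$ in $\bh(\bx(t))$ is $J_\bh(\ba)\bc_j$ plus the coefficient of $t^j$ in $\bh(\ba+\sum_{i<j}\bc_it^i)$. The latter is found by interpolation, and then $\bc_j$ is determined.
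\end{proof}

\begin{cor}\label{cor:outer}
Let $\bff:\F^n\to\F^u$ be a black-box map of degree at most $d$. Let $\bh:\F^n\to\F^n$ be a black-box map of degree $e\le d$ with $J_\bh(\ba)$ invertible. We can evaluate, in time $\poly(n,u,d)$, a polynomial map $\hat\bg$ of degree at most $d/e$ with the following property: if $\bh$ is full and $\bff=\bg\circ\bh$, then $\hat\bg=\bg$.
\end{cor}

\begin{proof}
Let $r=\lfloor d/e\rfloor$. Let $\psi(\bz)$ be the formal power series with $\psi(0)=\ba$ and $\bh(\psi(\bz))=\bh(\ba)+\bz$. Define $\hat\bg(\bh(\ba)+\bz)$ to be the part of $\bff(\psi(\bz))$ of degree at most $r$. To evaluate it at a point $\bz$, compute $\psi(t\bz)$ modulo $t^{r+1}$ by Lemma~\ref{lem:lift}, compute $\bff(\psi(t\bz))$ modulo $t^{r+1}$ by interpolation, and set $t=1$. If $\bff=\bg\circ\bh$ then $\bff(\psi(\bz))=\bg(\bh(\ba)+\bz)$, and if $\bh$ is full then $\deg\bg\le r$ by Observation~\ref{obs:full}.
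\end{proof}

\section{The Jacobian of a Composition}\label{sec:jac}

We first show that one factor of $\det J_\bff$, together with the layers below it, determines a layer.

\begin{lem}[Linearization Lemma]\label{lem:linear}
Let $\bff=\bg\circ\bh\circ\bG$, where all maps go from $\F^n$ to $\F^n$, the map $\bG$ is full (possibly the identity), and $\bh$ is full of degree $s\ge2$. Put
\[
\Delta=(\det J_\bh)\circ\bG,\qquad E=\det J_\bG\cdot\big((\det J_\bg)\circ\bh\circ\bG\big),
\]
so that $\det J_\bff=\Delta E$, and assume that $\Delta$ and $E$ are coprime. Then a polynomial $p$ of degree at most $s$ lies in $V(\bh)$ if and only if
\begin{equation}\label{eq:key}
\Delta\ \text{ divides every entry of }\ \nabla(p\circ\bG)\cdot\adj J_\bff .
\end{equation}
\end{lem}

\begin{proof}
Let $B=J_\bh\circ\bG$, let $C=J_\bg\circ\bh\circ\bG$, and let $\bw=(\nabla p)\circ\bG$. Then $J_\bff=CBJ_\bG$ and $\nabla(p\circ\bG)=\bw J_\bG$. The adjugate reverses products, so
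\begin{equation}\label{eq:adj}
\nabla(p\circ\bG)\cdot\adj J_\bff=\det J_\bG\cdot\bw\,(\adj B)(\adj C).
\end{equation}
If $p=c_0+\bc\cdot\bh$, then $\bw=\bc B$ and $\bw\adj B=\Delta\bc$. This gives \eqref{eq:key}.

Conversely, assume \eqref{eq:key}. Multiplying \eqref{eq:adj} by $C$ on the right shows that $\Delta$ divides $E\cdot\bw\adj B$. By coprimality it divides $\bw\adj B$. The entries of $\bw\adj B$ have degree at most $n(s-1)\deg\bG$, which equals $\deg\Delta$ by Observation~\ref{obs:full}. Hence $\bw\adj B=\Delta\bc$ for a \emph{constant} vector $\bc$.

Multiplying by $B$ and cancelling $\Delta$ gives $\bw=\bc B$, that is, $(\nabla p-\bc J_\bh)\circ\bG=0$. By Observation~\ref{obs:full}, $\nabla(p-\bc\cdot\bh)=0$. The characteristic is zero or greater than $s$, so $p-\bc\cdot\bh$ is constant.
\end{proof}

Next we match factors to layers.

\begin{obs}\label{obs:degrees}
If $\bh_1,\ldots,\bh_L$ is nondegenerate with composition $\bff$, then $\det J_\bff=\Delta_1\cdots\Delta_L$ is a factorization into irreducibles, and
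\[
\deg\Delta_i=n(s_i-1)d_{i-1}=n(d_i-d_{i-1}).
\]
These degrees are strictly increasing, because $d_i-d_{i-1}<d_i\le d_{i+1}-d_i$. In particular the $\Delta_i$ are pairwise coprime, and $\bff$ determines $L$, the degrees $s_i$, and each $\Delta_i$ up to a scalar.
\end{obs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $t_i=\deg\bk_i$, and let $\Delta_i'=(\det J_{\bk_i})\circ\bk_{i-1}\circ\cdots\circ\bk_1$. Then $\det J_\bff=\prod_i\Delta'_i$, and
\[
n(d-1)=\sum_i\deg\Delta_i'\le\sum_i n(t_i-1)t_1\cdots t_{i-1}=n(d-1).
\]
Equality holds in each term. So every $\bk_i$ is full and every $\Delta_i'$ is nonconstant. As $\det J_\bff$ has $L$ irreducible factors, $L'\le L$.

If $L'=L$, then every $\Delta_i'$ is irreducible and $\bk_1,\ldots,\bk_L$ is nondegenerate. By Observation~\ref{obs:degrees}, $t_i=s_i$ and $\Delta_i'$ is a scalar multiple of $\Delta_i$. Assume inductively that $\bk_{i-1}\circ\cdots\circ\bk_1=A_{i-1}\circ\bH_{i-1}$. Apply Lemma~\ref{lem:linear} with $\bG=\bH_{i-1}$, once to $\bh_i$ and once to $\bk_i\circ A_{i-1}$. Condition \eqref{eq:key} is the same in both cases, so $V(\bk_i\circ A_{i-1})=V(\bh_i)$. Thus $\bk_i\circ A_{i-1}=A_i\circ\bh_i$ for an invertible affine map $A_i$. Finally $\bff=A_L\circ\bff$, so $A_L$ is the identity.
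\end{proof}

\section{Generic Layers Are Nondegenerate}\label{sec:generic}

In this section $\K$ is the algebraic closure of $\F$, and $n\ge3$. For each $i$ we find one example in which $\Delta_i$ is irreducible over $\K$. The following theorem then turns the examples into Theorem~\ref{thm:generic}.

\begin{thm}[Kaltofen \cite{Kal95}]\label{thm:noether}
For $n,e\ge2$ there are finitely many integer polynomials of degree at most $12e^6$ in the coefficients of an $n$-variate polynomial $P$ of degree at most $e$, with the following property. Over any field, they all vanish at $P$ if and only if $\deg P<e$ or $P$ is reducible over the algebraic closure.
\end{thm}

\begin{lem}\label{lem:irr}
For $s\ge2$ there is a homogeneous map $\bh:\K^n\to\K^n$ of degree $s$ such that $\det J_\bh$ is irreducible.
\end{lem}

\begin{proof}
We use Bertini's theorem in the following form \cite[Section 6]{Jou83}. If $X$ is an irreducible variety and $\phi:X\to\PP^M$ has image of dimension greater than $c$, then the preimage of a general linear subspace of codimension $c$ is irreducible.

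Let $X=\PP^{n-1}\times\PP^{n-1}$. Let $\phi$ send $(\bx,\bv)$ to the functional $p\mapsto\nabla p(\bx)\cdot\bv$ on forms of degree $s$. On the power $\ell^s$ of a linear form, this functional takes the value $s\,\ell(\bx)^{s-1}\ell(\bv)$. So it is nonzero. Factoring this value as a polynomial in $\ell$ shows that $\phi$ has finite fibers. The image therefore has dimension $2n-2>n$.

It follows that $\{(\bx,\bv):J_\bh(\bx)\bv=0\}$ is irreducible for general $\bh$. Its projection to the first factor is the zero set of $\det J_\bh$. So for general $\bh$ the determinant is a power of an irreducible form, or zero. For each $k\ge2$, the $k$-th powers (including zero) form a Zariski closed set of forms of degree $n(s-1)$. It remains to give one map whose Jacobian determinant is not a proper power. The map
\[
(x_1^s,\ x_1^{s-1}x_2,\ \ldots,\ x_1^{s-1}x_{n-1},\ x_1^{s-2}x_n^2)
\]
has a triangular Jacobian matrix, whose determinant is $2s\,x_n$ times a power of $x_1$.
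\end{proof}

\begin{lem}\label{lem:kummer}
Let $\Delta$ be an irreducible form in $n$ variables over $\K$, and let $t\ge1$ be nonzero in $\K$. There is an invertible matrix $A$ such that $\Delta(A\cdot(x_1^t,\ldots,x_n^t))$ is irreducible.
\end{lem}

\begin{proof}
Choose pairwise non-proportional zeros $P_1,\ldots,P_n\neq0$ of $\Delta$ with $\nabla\Delta(P_j)\ne0$. For $j=1,\ldots,n$ in turn, choose a linear form $y_j$ such that
\begin{itemize}
\item $y_j(P_j)=0$, and $y_j(P_k)\ne0$ for $k\ne j$;
\item $y_j$ is not a multiple of $\nabla\Delta(P_j)$, and is not in the span of $y_1,\ldots,y_{j-1}$.
\end{itemize}
The forms vanishing at $P_j$ make up a space of dimension $n-1\ge2$, and each remaining requirement removes a proper subspace of it. For the last requirement this is because $y_1(P_j)\neq0$ when $j>1$. So the choice is possible. We take $y_1,\ldots,y_n$ as coordinates, which defines $A$.

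Let $R=\K[\by]/(\Delta)$, with fraction field $\Lambda$. The local ring of $R$ at $P_j$ is regular. In it, $y_j$ is a prime element and the other $y_k$ are units. This gives a valuation $v_j$ on $\Lambda$ with $v_j(y_j)=1$ and $v_j(y_k)=0$ for $k\ne j$. Hence $\prod_jy_j^{a_j}$ is a $t$-th power in $\Lambda$ only if $t$ divides every $a_j$. By Kummer theory, $\Lambda[\bx]/(x_1^t-y_1,\ldots,x_n^t-y_n)$ is a field. The ring
\[
\K[\bx]/\big(\Delta(x_1^t,\ldots,x_n^t)\big)\cong R[\bx]/(x_1^t-y_1,\ldots,x_n^t-y_n)
\]
is free over $R$, so it embeds in this field and is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\Gamma_i=(\det J_{\ov\bh_i})\circ\ov\bh_{i-1}\circ\cdots\circ\ov\bh_1$. This is a form of degree $\delta_i=n(s_i-1)d_{i-1}$, whose coefficients are polynomials in those of $\ov\bh_1,\ldots,\ov\bh_i$. By induction, the coefficients of $\ov\bh_j\circ\cdots\circ\ov\bh_1$ have degree at most $d_j-1$. So those of $\Gamma_i$ have degree at most $n+n(s_i-1)(d_{i-1}-1)\le\delta_i$.

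Fix $i$. For $j<i$ let $\ov\bh_j$ raise each coordinate to the power $s_j$. Let $\ov\bh_i=\bh\circ A$, where $\bh$ comes from Lemma~\ref{lem:irr} and $A$ comes from Lemma~\ref{lem:kummer} with $t=d_{i-1}$. This $t$ is nonzero in $\K$, since its prime factors are at most $s$. For this choice $\Gamma_i$ is irreducible over $\K$. So one of the polynomials of Theorem~\ref{thm:noether}, evaluated at the coefficients of $\Gamma_i$, is a nonzero polynomial $\Psi_i$ of degree at most $12\delta_i^7$.

Let $\Psi=\prod_i\Psi_i$. Since $\sum_i\delta_i<nd$, its degree is at most $12(nd)^7$. If $\Psi\ne0$, every $\Gamma_i$ is nonzero and irreducible. Then every $\bh_i$ is full and $\Gamma_i$ is the top part of $\Delta_i$. A polynomial with an irreducible top part is irreducible.
\end{proof}

\section{Recovering the Layers}\label{sec:alg}

\subsection{Overview of the Algorithm}

In iteration $i$ the algorithm holds a map $\bG_{i-1}$ that equals $\bH_{i-1}$ up to an affine change of the outputs. It stores $\bG_{i-1}$ as a list of layers and never expands it. Lemma~\ref{lem:linear} then gives linear equations for the next layer. We remove the affine ambiguity by fixing one point $\ba$ and requiring that $\bG_i(\ba)=0$ and $J_{\bG_i}(\ba)=I$.

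\subsection{Formal Description and Proof of Correctness}

\begin{algorithm}[H]
\caption{Decomposition}\label{alg:main}
\KwIn{a black box for $\bff:\F^n\to\F^n$, and its degree $d$.}
\KwOut{layers $\bk_1,\ldots,\bk_L$ whose composition is $\bff$.}
Factor $\det J_\bff$ by Theorem~\ref{thm:kt}. Let $P_1,\ldots,P_L$ be the irreducible factors, in order of increasing degree.\\
Pick $\ba\in T^n$ at random. Set $\bG_0\gets$ the identity and $d_0\gets1$.\\
\For{$i=1,\ldots,L$}{
Set $s_i\gets1+\deg P_i/(nd_{i-1})$ and $d_i\gets s_id_{i-1}$.\\
By Lemma~\ref{lem:div}, compute the space $U_i$ of polynomials $p$ of degree at most $s_i$ such that $P_i$ divides $\nabla(p\circ\bG_{i-1})\cdot\adj J_\bff$.\\
Choose $\bp=(p_1,\ldots,p_n)$ such that $1,p_1,\ldots,p_n$ is a basis of $U_i$.\\
Set $\bk_i\gets J_{\bp\circ\bG_{i-1}}(\ba)^{-1}\big(\bp-\bp(\bG_{i-1}(\ba))\big)$ and $\bG_i\gets\bk_i\circ\bG_{i-1}$.
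}
Replace $\bk_L$ by $\bff(\ba)+J_\bff(\ba)\,\bk_L$, and \Return $\bk_1,\ldots,\bk_L$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Assume that the randomized subroutines succeed and that $\det J_\bff(\ba)\ne0$. By Observation~\ref{obs:degrees}, $P_i$ is a scalar multiple of $\Delta_i$, and the computed values of $L$ and $s_i$ are correct. Every $J_{\bH_i}(\ba)$ is invertible by the chain rule. Let $A_0$ be the identity, and for $i\ge1$ let
\[
A_i(\by)=J_{\bH_i}(\ba)^{-1}\big(\by-\bH_i(\ba)\big).
\]
We show by induction that iteration $i$ produces $\bk_i=A_i\circ\bh_i\circ A_{i-1}^{-1}$, and hence $\bG_i=A_i\circ\bH_i$.

Apply Lemma~\ref{lem:linear} with $\bG=\bG_{i-1}$ and $\bh=\bh_i\circ A_{i-1}^{-1}$. Up to scalars, $\Delta=\Delta_i$ and $E=\prod_{j\ne i}\Delta_j$, and these are coprime. So $U_i=V(\bh)$. Hence $\bp=B\circ\bh$ for an invertible affine map $B$, and $\bp\circ\bG_{i-1}=B\circ\bH_i$. The normalization in the last line of the loop replaces $B$ by the unique affine map that makes the value at $\ba$ zero and the Jacobian at $\ba$ the identity. That map is $A_i$, which completes the induction.

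The final step composes $\bk_L$ with $A_L^{-1}$. The output is therefore equivalent to $\bh_1,\ldots,\bh_L$.

\paragraph{Runtime Analysis:} We factor one polynomial of degree less than $nd$ and run $L\le\log_2d$ iterations. Each applies Lemma~\ref{lem:div} with $e=nd$ to at most $N$ tuples, one for each monomial of $p$. Evaluating $\bG_{i-1}$ and its Jacobian layer by layer takes time $\poly(N,L)$. Apart from the factoring step, the error probability is at most $(nd+3LN(nd)^2)/|T|$.
\end{proof}

\begin{remark}
The maps $A_i$ depend only on the true layers and on $\ba$. So over $\Q$ the lengths of the numbers do not compound between iterations. Also, if the true layers are homogeneous, then $\ov\bk_1,\ldots,\ov\bk_L$ is a homogeneous decomposition of $\bff$.
\end{remark}

\subsection{Two extensions}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Factor $\det J_\bff$ and pick a random $\ba$, so that $\det J_\bff(\ba)\neq0$ with high probability. For each nonempty set of at most $t$ distinct irreducible factors, let $\Delta$ be their product, each taken with its multiplicity in $\det J_\bff$. By Lemma~\ref{lem:div}, compute the space of polynomials $p$ of degree at most $s$ such that $\Delta$ divides $\nabla p\cdot\adj J_\bff$. Discard the set unless this space has a basis $1,h_1,\ldots,h_n$ with $J_\bh(\ba)$ invertible. Otherwise build $\hat\bg$ by Corollary~\ref{cor:outer}. List $(\hat\bg,\bh)$ if $\hat\bg\circ\bh$ agrees with $\bff$ at a fresh random point. Both maps have degree at most $d$, so a wrong pair is listed with probability at most $d/|T|$.

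The Jacobian determinant of a separated right factor as in the theorem is, up to a scalar, one of the products $\Delta$. By Lemma~\ref{lem:linear}, with $\bG$ the identity, the corresponding space is $V(\bh)$. So the factor is listed. A union bound over the sets gives the error probability.

For the last statement, Theorem~\ref{thm:generic} with $L=1$ shows that $\bh$ is full and $\det J_\bh$ is irreducible, except with probability $12(ns)^7/|T|$. Fix such a choice of all coefficients other than the constant terms, and fix a zero $\bw\in\K^n$ of $\det J_\bh$. Then $(\det J_\bg)(\bh(\bw))$ is a nonzero polynomial of degree at most $nd$ in the constant terms. When it does not vanish, $\det J_\bh$ does not divide $(\det J_\bg)\circ\bh$, so the two are coprime.
\end{proof}

Now let $L\ge2$, and allow $\bh_1:\F^m\to\F^n$ and $\bh_L:\F^n\to\F^u$ with $m,u\ge n$. The \emph{core} of the sequence is obtained by setting $x_{n+1},\ldots,x_m$ to zero and keeping the first $n$ outputs. Theorem~\ref{thm:generic} applies to the core.

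\begin{cor}\label{cor:rect}
If the core is nondegenerate and has the same degrees as the sequence, then an equivalent sequence can be recovered from $n$, $d$ and a black box for the composition in time $\poly\big(\binom{m+s}{s},u,d,\log(1/\veps)\big)$.
\end{cor}

\begin{proof}
Run Algorithm~\ref{alg:main} on the core. After passing to an equivalent sequence, we may assume that it returns the core itself. Let $\bg$ be the composition of layers $2,\ldots,L$ of the core. The first $n$ outputs of $\bff$ equal $\bg\circ\bh_1$. Regard the point $\ba$ of the algorithm as a point of $\F^m$. Then $\bh_1(\ba)$ is known, and $J_\bg$ is invertible there.

For $\bw\in\F^m$, the curve $\bh_1(\ba+t(\bw-\ba))$ has degree at most $s$, and its image under $\bg$ is known. Lemma~\ref{lem:lift} finds the curve, and setting $t=1$ gives $\bh_1(\bw)$. Corollary~\ref{cor:outer}, applied to the first $L-1$ layers of the core, evaluates all of $\bh_L$. We obtain the coefficients of both layers by interpolation.
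\end{proof}

\section{Decomposing with Few Outputs}\label{sec:few}

We now prove Theorem~\ref{thm:few}. Asymptotic notation in this section refers to fixed $r,s,\gamma$. A property holds \emph{generically} if it is implied by the nonvanishing of some nonzero polynomial of degree $n^{O(rs)}$ in the coefficients of $\ov\bg$ and $\ov\bh$. We will require $n^{O(s)}$ such properties, and $\Psi$ is the product of their polynomials.

\subsection{Forms with few syzygies}

A \emph{syzygy of degree $j$} of forms $q_1,\ldots,q_n$ of degree $s$ is an identity $\sum_ia_iq_i=0$ in which the $a_i$ are forms of degree $j-s$. It is \emph{trivial} if $a_i=\sum_kb_{ik}q_k$ for an alternating matrix $(b_{ik})$ of forms. All syzygies of a regular sequence are trivial. We need many more forms than variables, but only in bounded degree. The proof uses sparse random polynomials, as in lower bounds for the polynomial calculus \cite{AR01}.

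\begin{lem}\label{lem:syz}
Fix $s$, $D$ and $\eta>0$. For all large $\ell$ and all $n\le\ell^{s-\eta}$, over any field, there are $n$ forms of degree $s$ in $\ell$ variables whose syzygies of degree at most $D$ are all trivial.
\end{lem}

\begin{proof}
Let $K=\lfloor D/\eta\rfloor+1$, $c=sK+1$ and $t=2c$. Let each $q_i$ be a sum of $t$ terms, each a product of $s$ variables. Fill these $nts$ \emph{slots} with independent uniformly random variables. The following two events have probability tending to one.

(a) \emph{Any $K$ or fewer of the $q_i$ form a regular sequence.} Fix such a set and expose its slots in order. The probability that $c$ or more slots repeat an earlier variable is $O(\ell^{-c})$, and there are $O(\ell^{sK})$ sets. With fewer than $c$ repeats, fewer than $t$ slots share their variable with another slot. So each form in the set has a term whose variables occur in no other slot of the set. Choose one such term per form, give its variables weight $1$, and give all other variables weight $0$. The chosen terms are then the leading terms, and they are pairwise coprime. Hence the forms are a regular sequence.

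(b) \emph{There is no monomial $\omega$ of degree at most $D$ and no list of distinct indices $i_1,\ldots,i_K$ such that each $q_{i_j}$ has a term whose variables all occur in $\omega$ or in the slots of $q_{i_1},\ldots,q_{i_{j-1}}$.} For fixed $\omega$ and indices, each of the $K$ requirements has conditional probability $O(\ell^{-s})$. The union bound gives $O(\ell^Dn^K\ell^{-sK})=O(\ell^{D-\eta K})$.

Assume (a) and (b). Write a syzygy of degree at most $D$ as a linear relation among products $\nu q_i$, with $\nu$ a monomial. Join two such products if they have a monomial in common. The relation splits into one syzygy for each connected component.

Explore a component starting from $\nu q_i$, and let $\omega$ be a monomial of $\nu q_i$. Each newly reached product $\nu'q_{i'}$ contains a monomial seen before, and this monomial is $\nu'$ times a term of $q_{i'}$. By induction, all variables seen so far occur in $\omega$ or in the slots of the forms met so far. So the distinct indices, in the order in which they are met, form a list of the kind described in (b). The component thus involves fewer than $K$ forms, and its syzygy is trivial by (a).
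\end{proof}

\subsection{Restricted derivatives}

We may assume that $\gamma\le1/s$. Put
\[
\eta=\frac{\gamma}{2rs},\qquad \ell=\lceil n^{1/s+\eta}\rceil,\qquad e=(r-1)(s-1),\qquad D=s+e .
\]
Fix a set $Z$ of $\ell$ variables. Call them $\bz$, and call the other variables $y_1,\ldots,y_{n-\ell}$. Let $\bq(\bz)$ be $\ov\bh$ with $\by$ set to zero. We define three spaces of forms in $\bz$:
\begin{itemize}
\item $W_Z$ is the span of $q_1,\ldots,q_n$;
\item $I_Z$ is the part of degree $D$ of the ideal $(q_1,\ldots,q_n)$;
\item $V_Z$ is the span of the coefficients of all $\by$-monomials of degree $r-1$ in all components of $\ov\bg\circ\ov\bh$.
\end{itemize}
The map $\ov\bg\circ\ov\bh$ is the part of $\bff=\bg\circ\bh$ of degree $rs$, so $V_Z$ can be read off the input.

\begin{lem}\label{lem:span}
Generically, $V_Z=I_Z$.
\end{lem}

\begin{proof}
In a product of $r$ components of $\ov\bh$, a term of degree $r-1$ in $\by$ takes the $\by$-free part of at least one factor. Its degree in $\bz$ is $rs-(r-1)=D$. So $V_Z\subseteq I_Z$ always holds.

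Choose $\bq$ over $\K$ so that $\rho=\dim I_Z$ is as large as possible. We extend it to a pair $(\ov\bg,\ov\bh)$ with $V_Z=I_Z$. This suffices, because some $\rho\times\rho$ minor of the matrix of generators of $V_Z$ is then a nonzero polynomial, and wherever it is nonzero we have $\dim V_Z\ge\rho\ge\dim I_Z$.

Assign to each $j\le n-\ell$ a monomial $\mu_j(\bz)$ of degree $s-1$, using every such monomial at least $\kappa=\lfloor(n-\ell)/\ell^{s-1}\rfloor$ times. Put $\ov h_j=q_j+y_j\mu_j$ for $j\le n-\ell$, and $\ov h_j=q_j$ otherwise. Let $\tau$ be a set of $r-1$ indices from $\{1,\ldots,n-\ell\}$. The coefficient of $\prod_{j\in\tau}y_j$ in $\ov g_c\circ\ov\bh$ is
\[
\Big(\prod_{j\in\tau}\mu_j\Big)\cdot(\partial_\tau\ov g_c)(\bq),\qquad\text{where }\partial_\tau=\prod_{j\in\tau}\partial_j .
\]
Here $\partial_\tau\ov g_c$ is a linear form. For a monomial $M(\bz)$ of degree $e$, let $\mathcal T_M$ be the family of sets $\tau$ with $\prod_{j\in\tau}\mu_j=M$. Then $|\mathcal T_M|\ge\binom{\kappa}{r-1}$. Since $\kappa=\Omega(n^{1/s-(s-1)\eta})$, we get $u|\mathcal T_M|=\Omega(n^{1+\gamma/2})$. So $u|\mathcal T_M|\ge n$ for large $n$.

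We claim that for general $\ov\bg$ the forms $\partial_\tau\ov g_c$, with $\tau\in\mathcal T_M$ and $c\le u$, span all linear forms. If they do not, they have a common zero $\lambda\ne0$, that is, $\partial_\lambda\partial_\tau\ov g_c=0$ for all these $\tau$ and $c$. Here $\partial_\lambda$ is the derivative in direction $\lambda$. For fixed $\lambda$, the operators $\partial_\lambda\partial_\tau$ are linearly independent. The characteristic is zero or greater than $r$, so they impose independent conditions on forms of degree $r$. We thus have at least $n$ independent linear conditions on $\ov\bg$, while $\lambda$ ranges over $\PP^{n-1}$. So the bad maps $\ov\bg$ lie in a proper subvariety.

Choose $\ov\bg$ outside these subvarieties for all $M$. Then $V_Z$ contains every $Mq_i$, so $V_Z=I_Z$.
\end{proof}

\begin{lem}\label{lem:colon}
Fix a variable $w\in Z$. Generically, $W_Z$ is the space of forms $p(\bz)$ of degree $s$ such that $w^ep\in I_Z$.
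\end{lem}

\begin{proof}
Let $\bq^0$ be $\bq$ with $w$ set to zero. Since $(1/s+\eta)(s-\eta)>1$, we have $n\le(\ell-1)^{s-\eta}$ for large $n$. So Lemma~\ref{lem:syz} gives a choice of $\bq^0$ whose syzygies of degree at most $D$ are trivial.

In each degree, this property says that the linear maps $(b_{ik})\mapsto(\sum_kb_{ik}q_k^0)_i$ and $(a_i)\mapsto\sum_ia_iq_i^0$, whose composition is zero, have ranks adding up to the dimension of the middle space. It is therefore implied by the nonvanishing of two minors for each degree, and it holds generically.

Assume the property, and suppose that $wP=\sum_ia_iq_i$ is homogeneous of degree at most $D$. Setting $w=0$ gives a syzygy of $\bq^0$, which is trivial with some matrix $(b_{ik})$. Replace each $a_i$ by $a_i-\sum_kb_{ik}q_k$. The sum $\sum_ia_iq_i$ is unchanged, and now $w$ divides every $a_i$. So $P$ lies in the ideal $(q_1,\ldots,q_n)$. Applying this $e$ times shows that $w^ep\in I_Z$ implies $p\in W_Z$. The converse is clear.
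\end{proof}

\subsection{Formal Description and Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $Z_0$ consist of the first $\ell-s$ variables. We require the following properties:
\begin{enumerate}[(i)]
\item Lemmas~\ref{lem:span} and~\ref{lem:colon} hold for each of the at most $n^s$ sets $Z\supseteq Z_0$ of size $\ell$.
\item The restrictions of $\ov h_1,\ldots,\ov h_n$ to the variables of $Z_0$ are linearly independent.
\item $\bh$ is full.
\item For $1\le j<s$, the linear map $\bv\mapsto(J_{\ov\bg}\circ\ov\bh)\,\bv$ is injective on $n$-tuples $\bv$ of forms of degree $j$.
\end{enumerate}
Each of (ii)--(iv) follows from the nonvanishing of a minor or a coefficient, so one example shows that it holds generically. For (ii), there are more than $n$ monomials of degree $s$ in $Z_0$. For (iii) and (iv), take $\ov h_i=x_i^s$ and let $\ov g_1$ be the sum of the $r$-th powers of its arguments. Then $\sum_ix_i^{s(r-1)}v_i=0$ has no nonzero solution of degree less than $s$.

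\paragraph{The top part.} By (i), linear algebra gives $W_Z$ for every $Z\supseteq Z_0$. Restrict one of these spaces to $Z_0$ and fix a basis of the result. By (ii), this basis is the restriction of a unique basis of the span of $\ov h_1,\ldots,\ov h_n$, and it has a unique extension to each $W_Z$. Every monomial of degree $s$ uses only the variables of some $Z$. So these extensions give all coefficients of that basis.

Passing to an equivalent pair preserves (iii) and (iv). We may therefore assume that the basis found is $\ov\bh$ and that $\bh(0)=0$. We find $\ov\bg$ from $\ov\bg\circ\ov\bh$ by solving a linear system, whose solution is unique by (iii).

\paragraph{The lower parts.} Write $\bh^{[j]}$ for the homogeneous part of degree $j$. For $j=s-1,\ldots,1$ in turn, we compare the parts of degree $(r-1)s+j$ in $\bff=\bg\circ\bh$. The terms of $\bg$ of degree less than $r$ contribute only up to degree $(r-1)s$. In a product of $r$ components of $\bh$, a term of degree $(r-1)s+j$ uses no part of degree below $j$. If it uses a part of degree $j$, then all its other factors are top parts. Hence
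\[
\bff^{[(r-1)s+j]}=(J_{\ov\bg}\circ\ov\bh)\,\bh^{[j]}+\Big(\ov\bg\circ\big(\bh^{[s]}+\cdots+\bh^{[j+1]}\big)\Big)^{[(r-1)s+j]} .
\]
The last term is already known. So this is a linear system for $\bh^{[j]}$, and by (iv) it has a unique solution.

Once $\bh$ is known, $\bff=\bg\circ\bh$ is a linear system for $\bg$, and its solution is unique by (iii). All of these systems have size $\poly(u,n^{rs})$.
\end{proof}

\section{Conclusion and Open Questions}

We showed that a generic composition of maps on $\F^n$ has a unique decomposition with the given degrees, and that it can be found efficiently from a black box. For constant degrees, a sublinear number of outputs is enough.

Three cases are not covered. First, we need a large field of characteristic greater than $s$. In particular we do not treat quadratic maps in characteristic two, where first derivatives cannot detect squares. Second, we do not know whether Theorem~\ref{thm:few} holds for every $u$ when $r\le s+1$. The simplest open instance is a sum of $n$ squares of generic quadratic forms in $n$ variables. Third, Algorithm~\ref{alg:main} is polynomial in the total degree, which is exponential in the number of layers. It would be interesting to know whether this dependence is necessary.

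\begin{thebibliography}{GZWZ26}\small

\bibitem[AR01]{AR01} M. Alekhnovich and A. Razborov. Lower bounds for polynomial calculus: non-binomial case. In \emph{FOCS}, 2001.

\bibitem[BJ19]{BJ19} M. Bl\"aser and G. Jindal. On the complexity of symmetric polynomials. In \emph{ITCS}, 2019.

\bibitem[Dic93]{Dic93} M. Dickerson. General polynomial decomposition and the $s$-$1$-decomposition are NP-hard. \emph{Int. J. Found. Comput. Sci.}, 4, 1993.

\bibitem[DOS14]{DOS14} Z. Dvir, R. Oliveira and A. Shpilka. Testing equivalence of polynomials under shifts. In \emph{ICALP}, 2014.

\bibitem[FGP10]{FGP10} J.-C. Faug\`ere, J. von zur Gathen and L. Perret. Decomposition of generic multivariate polynomials. In \emph{ISSAC}, 2010.

\bibitem[FP06]{FP06} J.-C. Faug\`ere and L. Perret. Cryptanalysis of 2R$^-$ schemes. In \emph{CRYPTO}, 2006.

\bibitem[FP09a]{FP09a} J.-C. Faug\`ere and L. Perret. An efficient algorithm for decomposing multivariate polynomials and its applications to cryptography. \emph{J. Symbolic Comput.}, 44, 2009.

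\bibitem[FP09b]{FP09b} J.-C. Faug\`ere and L. Perret. High order derivatives and decomposition of multivariate polynomials. In \emph{ISSAC}, 2009.

\bibitem[GGR03]{GGR03} J. von zur Gathen, J. Gutierrez and R. Rubio. Multivariate polynomial decomposition. \emph{AAECC}, 14:11--31, 2003.

\bibitem[GKS20]{GKS20} A. Garg, N. Kayal and C. Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. In \emph{FOCS}, 2020.

\bibitem[GZWZ26]{GZWZ26} D.-J. Guo, Q.-X. Zheng, Z.-X. Wang and X.-X. Zhao. Functional decomposition of multivariate polynomials: revisit and new improvements. Cryptology ePrint Archive, 2026/115.

\bibitem[Hua23]{Hua23} M.-D. A. Huang. Last fall degree of semi-local polynomial systems. arXiv:2311.02804, 2023.

\bibitem[Jou83]{Jou83} J.-P. Jouanolou. \emph{Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.

\bibitem[Kal95]{Kal95} E. Kaltofen. Effective Noether irreducibility forms and applications. \emph{J. Comput. System Sci.}, 50, 1995.

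\bibitem[Kay11]{Kay11} N. Kayal. Efficient algorithms for some special cases of the polynomial equivalence problem. In \emph{SODA}, 2011.

\bibitem[KL89]{KL89} D. Kozen and S. Landau. Polynomial decomposition algorithms. \emph{J. Symbolic Comput.}, 7, 1989.

\bibitem[KT90]{KT90} E. Kaltofen and B. Trager. Computing with polynomials given by black boxes for their evaluations. \emph{J. Symbolic Comput.}, 9, 1990.

\bibitem[PG97]{PG97} J. Patarin and L. Goubin. Asymmetric cryptography with S-boxes. In \emph{ICICS}, 1997.

\bibitem[Sch80]{Sch80} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM}, 27, 1980.

\bibitem[Sol63]{Sol63} L. Solomon. Invariants of finite reflection groups. \emph{Nagoya Math. J.}, 22, 1963.

\bibitem[TCDF26]{TCDF26} J. Tang, Q. Chen, S. Ding and C. Fang. Beyond overparameterization: provable learning of input-convex multi-layer polynomial networks with active queries. arXiv:2610.04999, 2026.

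\bibitem[UBDC25]{UBDC25} K. Usevich, R. Borsoi, C. D\'erand and M. Clausel. Identifiability of deep polynomial neural networks. arXiv:2506.17093, 2025.

\bibitem[YLD99]{YLD99} D.-F. Ye, K.-Y. Lam and Z.-D. Dai. Cryptanalysis of ``2R'' schemes. In \emph{CRYPTO}, 1999.

\bibitem[ZFG10]{ZFG10} S. Zhao, R. Feng and X.-S. Gao. On functional decomposition of multivariate polynomials with differentiation and homogenization. arXiv:1011.5545, 2010.

\bibitem[Zha26]{Zha26} Y. Zhang. A general endomorphism of $\mathbb P^k$ has trivial iterated centralizer. arXiv:2609.09858, 2026.

\bibitem[Zip79]{Zip79} R. Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\bibitem[Zip91]{Zip91} R. Zippel. Rational function decomposition. In \emph{ISSAC}, 1991.

\end{thebibliography}

\end{document}
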